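\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Aut}{Aut}
\newcommand\al{\alpha}
\newcommand\be{\beta}

\title{Weighted Plane Trees and\\ Combinatorial Orbits of a Given Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pakovich and Zvonkin classified the weighted bicolored plane trees which are determined by their passport, that is, by the degrees of their black and white vertices. They asked for a description of the passports realized by exactly $m$ trees. We give one for every $m$. Outside three explicit families, such a passport has at most $12m+2$ edges, with a single exception, and this bound is attained for every $m$. Inside the three families we describe all the trees. It follows that the passports with exactly $m$ trees form finitely many series, which can be computed.
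\end{abstract}

\tableofcontents

\section{Introduction}

How small can the degree of $A^3-B^2$ be, for coprime complex polynomials $A$ and $B$? This question goes back to Birch, Chowla, Hall and Schinzel \cite{BCHS}. In the general form given to it by Zannier \cite{Z}, one fixes two partitions $\al,\be$ of $n$, with $p$ and $q$ parts, and considers coprime polynomials $P,Q$ whose roots have these multiplicities. Then
\[
\deg(P-Q)\ge (n+1)-(p+q).
\]
Up to an affine change of the variable and a constant factor, the pairs attaining this bound correspond to the \emph{weighted bicolored plane trees} with the \emph{passport} $(\al;\be)$, see \cite{PZ,APZ}. These trees have $p+q-1$ edges, and together they form a \emph{combinatorial orbit}. If there are $m$ of them, the pairs are defined over number fields of degree at most $m$.

The main theorem of Pakovich and Zvonkin \cite{PZ} settles the case $m=1$ of \emph{unitrees}: there are ten infinite series and ten sporadic trees. Section~7 of their paper poses the \emph{inverse enumeration problem}, which is to do the same for an arbitrary $m$. For ordinary trees, whose weights are all equal to~1, this had been done by Adrianov \cite{A}. He proved that, apart from chains and certain trees of diameters 4 and 6, an orbit of size $m$ has at most $12m+2$ edges. For weighted trees there is now an enumerative formula due to Kochetkov \cite{K}, which Lu and Song \cite{LS1,LS2} have proved bijectively and extended to count isomorphism classes. It is an alternating sum, however, and does not readily show when the answer is small. As far as we know, the inverse problem has remained open for all $m\ge2$.

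Our main result, Theorem~\ref{th:main}, is the following.
\begin{quote}
A passport realized by exactly $m\ge1$ weighted trees has at most $12m+2$ edges, unless it belongs to one of three explicit \emph{special} families or is, up to colors and a common factor, the passport $(3^8;2^{12})$. The bound is attained for every~$m$.
\end{quote}
Thus Adrianov's bound survives the introduction of arbitrary weights, with just one exception. His restriction on diameters, whose weighted analogue was also asked about in \cite{PZ}, does not survive. For $m\ge2$ the largest diameter in a special orbit of size $m$ is $2m+4$, and it occurs in an infinite series (Theorem~\ref{th:special}). The case $m=1$ is not reproved here: we use the classification of unitrees as an input.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:words} we encode trees with two marked vertices by words, and in Section~\ref{sec:special} we use this to describe the special passports. The main theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:further} contains two questions.

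\section{Passports and subpassports}\label{sec:prelim}

\subsection{Counting trees}

A \emph{tree} is a bicolored plane tree with positive weights on its edges. The \emph{degree} of a vertex is the sum of the weights of its edges, and the \emph{passport} $\Pi=(\al;\be)$ lists the black and the white degrees. Powers denote repetitions. We allow rational weights and degrees, and call two passports \emph{similar} if they differ by a common factor and possibly by an exchange of colors. Similar passports have the same number of trees.

We regard $\Pi$ as a family of $V=p+q$ \emph{entries}, black ones counted as positive and white ones as negative, so that their sum is zero. We put $E=V-1$ and call it the number of edges of~$\Pi$. The sum of the black degrees is $n(\Pi)$. Let $m(\Pi)$ be the number of trees with the passport $\Pi$, and put
\[
M(\Pi)=\sum_T\frac1{|\Aut T|}\le m(\Pi),\qquad \rho(\Pi)=E\cdot M(\Pi),
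\]
where the sum is over these trees. The group $\Aut T$ consists of rotations about the center of $T$. It acts freely on edges and on ordered pairs of distinct vertices. In particular, $\rho(\Pi)$ is the number of \emph{rooted} trees, that is, of trees with a marked edge.

Let $\mu(\lambda)$ be the number of distinct orderings of a list $\lambda$. If $\lambda$ has $l$ terms, none of them repeated more than $l-\varepsilon$ times, then
\begin{equation}\label{eq:mu}
\mu(\lambda)\ge\binom l\varepsilon\qquad\text{for }\varepsilon=1,2,\text{ and for }\varepsilon=3\text{ if }l\ge7.
\end{equation}
For $\varepsilon=3$, for instance, the values can be divided into two groups with at least three terms in each.

\subsection{Heavy passports and stars}

If all the degrees of a passport $X$ are integral multiples of $\delta$, we put
\[
\sigma_\delta(X)=n(X)/\delta-|X|,\qquad \sigma(X)=\sigma_{\gcd X}(X).
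\]
The integer $\sigma_\delta$ is additive under disjoint unions. We recall the existence theorem of Boccara \cite{B} and Zannier \cite{Z} in the form given in \cite[Section~3]{PZ}. Every passport $X$ is realized by a forest; all the weights in such a forest are multiples of $\gcd X$; and $X$ is realized by a tree if and only if $\sigma(X)\ge-1$.

If $\sigma(X)=-1$, all the weights are equal, and we call $X$ \emph{ordinary}. In this case \cite{GJ}
\begin{equation}\label{eq:GJ}
M(\al;\be)=\frac{\mu(\al)\,\mu(\be)}{pq}.
\end{equation}
If $\sigma(X)\ge0$, we call $X$ \emph{heavy}. Every tree with a heavy passport has edges of two different weights.

\begin{definition}[Subpassport, block, star]
A \emph{subpassport} is a nonempty set of entries with sum zero. A \emph{block} is a minimal subpassport. A \emph{star of weight} $d$, or \emph{$d$-star}, is a passport $(zd;d^z)$ or $(d^z;zd)$ with an integer $z\ge1$.
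\end{definition}

Every passport is a disjoint union of blocks.

\begin{lemma}[Unions of subpassports]\label{lem:union}\hfill
\begin{itemize}
\item[\rm(a)] A block is either heavy or a star. If $\sigma_\delta(X)<0$, then $X$ contains a $\delta$-star.
\item[\rm(b)] A disjoint union of heavy passports is heavy. The disjoint union of a heavy passport $X$ and a block $B$ is heavy, unless $\sigma(X)=0$ and $B$ is a star of weight $\gcd X$.
\item[\rm(c)] The disjoint union of a $d$-star and a $d'$-star, $d<d'$, is heavy, unless the second star is $(2d;2d)$.
\end{itemize}
\end{lemma}

\begin{proof}
A forest realizing a block is connected, so a block is heavy or ordinary. If an ordinary tree contains a path of three edges, the removal of its first and third edges leaves a middle component with sum zero. Hence an ordinary block is a star.

For a star $(zd;d^z)$ with $d=k\delta$ we have $\sigma_\delta=(k-1)z-1$. For a heavy $X$ we have $\sigma_\delta(X)\ge\sigma(X)\ge0$, and the first inequality is strict if $\delta<\gcd X$. All the assertions now follow by additivity, with $\delta$ equal to the gcd of the union in (b) and (c).
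\end{proof}

\begin{lemma}[Extension]\label{lem:extend}
Pairwise disjoint heavy subpassports $X_1,\dots,X_h$ of a heavy passport $\Pi$ can be enlarged to heavy subpassports which form a partition of $\Pi$.
\end{lemma}

\begin{proof}
Split the rest of $\Pi$ into blocks and add them one at a time to the $X_i$, keeping these heavy. Suppose that some blocks remain and none can be added. By Lemma~\ref{lem:union}(b), all the $X_i$ have the same gcd $\delta$ and satisfy $\sigma(X_i)=0$, and all the remaining blocks are $\delta$-stars. Then $\sigma(\Pi)<0$, a contradiction.
\end{proof}

\section{Words and trees with two marked vertices}\label{sec:words}

The construction of this section is a variant of the encoding of twice-marked trees by permutations due to Lu and Song \cite{LS1}.

A \emph{branch} is a tree with an additional half-edge of positive weight, its \emph{stem}, which is counted in the degree of the vertex carrying it. The color of the branch is the color of this vertex, and its weight is that of the stem. The sum of the entries of a branch is plus or minus its weight, according to the color. A single entry is a branch with one vertex.

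A black and a white branch of different weights can be \emph{merged}. We attach the lighter one to the heavier one immediately after the stem of the latter, in the counterclockwise order, and decrease the weight of that stem so as to preserve the degrees. Every branch with at least two vertices is obtained by merging in exactly one way.

Let $X$ be any collection of entries. A \emph{word} is an ordering of $X$, in which equal entries are not distinguished. We regard it as a sequence of branches and, as long as possible, merge a black branch with a white one which immediately follows it. Two such pairs never overlap, so the result does not depend on the order of the operations. The word is \emph{free} if the result is a sequence $D$ of white branches followed by a sequence $U$ of black ones. Undoing the merges shows that free words are in bijection with the pairs $(D,U)$ whose entries make up $X$. Their number is denoted by $G(X)$.

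If a word is not free, we end with a black branch followed by a white one of the same weight. The word then has a factor with sum zero which begins with a black entry and ends with a white one.

For example, let $X$ consist of black integers $z_1,\dots,z_k$ and $b$ white entries of degree~1. A word is free exactly when each $z_j$ is immediately followed by fewer than $z_j$ white entries. Hence
\begin{equation}\label{eq:G}
G(z_1,\dots,z_k;1^b)=\mu(z_1,\dots,z_k)\cdot\#\Bigl\{(i_1,\dots,i_k):\ 0\le i_j<z_j,\ \sum i_j\le b\Bigr\}.
\end{equation}

\begin{definition}[Inseparable entries]
Two entries of a passport are \emph{inseparable} if every subpassport contains both of them or neither.
\end{definition}

\begin{proposition}[Two marked vertices]\label{prop:words}
Let $x,y$ be two inseparable entries of $\Pi$. The number of trees with the passport $\Pi$ and with an ordered pair of distinct marked vertices having the values $x,y$ is $G(\Pi\setminus\{x,y\})$.
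\end{proposition}

\begin{proof}
Given $(D,U)$, start with the branch $Z=x$. If $Z$ is black, merge it with the first unused branch of $D$; if it is white, with the first unused branch of $U$. The two weights are never equal, since otherwise a subpassport would separate $x$ from $y$. Continue until the required sequence is exhausted. Now $Z$ and the unused branches have the same color, and their entries add up to $-y$. Attach them to $y$ in their order, beginning with $Z$.

Conversely, in a marked tree, $Z$ is the branch at $y$ which contains $x$, and the unused branches follow it around $y$. Undoing the merges in $Z$, each time in the part containing $x$, recovers the rest of $D$ and $U$.
\end{proof}

\section{Special passports}\label{sec:special}

\begin{definition}[Special passport]\label{def:special}
A passport is \emph{special} if it is similar to one of the following, where $z_1,\dots,z_k$ are positive integers and $x,y$ are positive rational numbers:
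\begin{itemize}
\item[I.] $(x,z_1,\dots,z_k;\ y,1^b)$, with $b\ge k\ge0$;
\item[II.] $(x,y,z_1,\dots,z_k;\ 1^b)$, with $k\ge0$;
\item[III.] $(z^p;\ u,v,1^b)$, with integers $z,u,v\ge2$ and $u+v=p+1$.
\end{itemize}
\end{definition}

In types I and II the numbers $x,y$ are both integers or both non-integers. In type II we have $b>k$, and there is no tree if $x,y$ are integers, since all the white vertices would be leaves.

\begin{proposition}[Trees with a special passport]\label{prop:count}\hfill
\begin{itemize}
\item[\rm(a)] In types {\rm I} and {\rm II} with non-integral $x,y$, the number $M$ is given by \eqref{eq:G}, except that it must be divided by $2$ in type {\rm II} with $x=y$.
\item[\rm(b)] For a passport $(\al_1,\dots,\al_p;y,1^b)$ with integral entries and $y\ge2$, we have
\[
M=\frac{\mu(\al)}p\,c_r,\qquad\text{where}\quad r=y-p,\quad \sum_i c_it^i=\prod_{j=1}^p(1+t+\dots+t^{\al_j-1}).
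\]
\item[\rm(c)] In type {\rm III} there are $z-1$ trees if $u\ne v$, and $\lfloor z/2\rfloor$ trees if $u=v$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The two non-integral entries are inseparable, so Proposition~\ref{prop:words} applies. For later use we exhibit all the marked trees of type II. There is a path from $x$ to $y$ through the vertices $z_j$ in any order, and $z_j$ carries $i_j$ leaves on one side of it and $z_j-1-i_j$ on the other.

(b) The white vertices of degree~1 are leaves. Therefore every black vertex $\al_j$ is joined to $y$, by an edge of weight $1+i_j$, where $0\le i_j<\al_j$ and $\sum i_j=r$. The trees are the cyclic sequences of the pairs $(\al_j,i_j)$.

(c) The passport is ordinary, and exactly one black vertex is adjacent to both $u$ and $v$. The only freedom is to distribute its $z-2$ leaves between the two sides. If $u=v$, a half-turn exchanges the sides.
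\end{proof}

We call a passport a \emph{brush} if it is realized by a tree and all its entries but at most two have the same degree. A brush is of type I or II with all $z_j=1$, and by the above it has a single tree.

\begin{lemma}[Integral passports of diameter at most 4]\label{lem:diam4}
Let $\Pi=(\al_1,\dots,\al_p;y,1^b)$ have integral entries and be realized by a tree.
\begin{itemize}
\item[\rm(a)] Either $\Pi$ is special and $m(\Pi)=1$, or $M(\Pi)\ge(p-1)/2$.
\item[\rm(b)] If $\Pi$ is heavy, then $M(\Pi)\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y=1$ we have a star, so let $y\ge2$. The sequence $c_0,\dots,c_{r+b}$ is positive, symmetric and unimodal.

(a) By \eqref{eq:mu} we may assume that $\al=(x,z^{p-1})$. If $z=1$ or $b=0$, we have a brush, so let $z\ge2$ and $b\ge1$. If $r=0$, or if $r=1$ and $x=z$, there is one tree, and $b\ge p-1$, so $\Pi$ is of type~I. If $r\ge1$ and $x\ne z$, then $M=c_r\ge c_1\ge p-1$. Finally, let $r\ge2$ and $x=z$. For $b=1$ we have a brush, and for $b\ge2$ we get $pM=c_r\ge c_2\ge\binom p2$.

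(b) This is clear if $\al$ is not constant. If it is constant, then $b\ge1$ because $\Pi$ is not a star, and $r=\sigma(\Pi)+1\ge1$. Hence $c_r\ge c_1=p$.
\end{proof}

\begin{theorem}[Special orbits of size $m$]\label{th:special}
Let a special passport have exactly $m\ge2$ trees. Then $k\le2m$ in types {\rm I} and {\rm II}, and $z\le2m+1$ in type {\rm III}. The trees have diameter at most $2m+4$. For every odd $x\ge3$, the special passport
\[
(x^2,4,2^{m-1};\ 2^{x+m+1})
\]
has exactly $m$ trees, all of diameter $2m+4$.
\end{theorem}

\begin{proof}
For type III use Proposition~\ref{prop:count}(c), and for type I with integral $x,y$ use Lemma~\ref{lem:diam4}(a). In these cases the diameter is at most~6. If $x,y$ are not integers, then some $z_j\ge2$, since $m\ge2$. The number \eqref{eq:G} is then at least $2k$ if the $z_j$ are not all equal, and at least $2^k\ge2k$ if they are. Hence $k\le m$. There are at most $k+2$ black vertices, so the diameter is at most $2m+4$.

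The displayed passport is of type II. Its path has $m$ interior black vertices, and we must choose the position of the vertex of degree~4 and the side of its only leaf. The half-turn identifies these $2m$ choices in pairs.
\end{proof}

\section{Combinatorial orbits of a given size}\label{sec:main}

\subsection{Statement of the main result}

Put $\Theta_g=(3^{2g};2^{3g})$. The passports $\Theta_2,\Theta_3,\Theta_4$ are those of the sporadic unitrees $N,R,T$ of~\cite{PZ}.

\begin{theorem}[Orbits of size $m$]\label{th:main}
Let $\Pi$ be a passport realized by exactly $m\ge1$ trees. Then at least one of the following holds:
\begin{itemize}
\item $\Pi$ is special;
\item $\Pi$ is similar to $\Theta_4$, in which case $m=1$ and $E=19$;
\item $E\le12m+2$.
\end{itemize}
For every $m\ge1$ there is a non-special passport with exactly $m$ trees and $E=12m+2$.
\end{theorem}

\begin{corollary}[Finitely many series]\label{cor:finite}
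For every $m\ge2$, the passports with exactly $m$ trees form, up to similarity, finitely many series, and these can be computed from $m$. Each series depends on finitely many parameters, subject to linear equations, inequalities and divisibility conditions.
\end{corollary}

\begin{proof}
The weight of an edge is the sum of the entries on its black side. For a fixed $V$, therefore, $m(\Pi)$ depends only on the signs of the sums of subsets of entries and on which entries are equal. So the passports with $m$ trees and $E\le12m+2$ are the rational points of finitely many computable polyhedral cones.

All the others are special. Type III is covered by Proposition~\ref{prop:count}(c). In types I and II we have $k\le2m$, and the trees are coded by an ordering of the black degrees and an integer vector $(i_j)$ subject to linear constraints, possibly up to reversal or rotation. Having exactly $m$ trees is thus a statement of Presburger arithmetic about the integral parameters. Elimination of quantifiers puts it in the required form.
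\end{proof}

\begin{example}[Orbits of size 2]
By Theorem~\ref{th:main}, a passport with two trees and more than 26 edges is special. Applying Proposition~\ref{prop:count} with $k\le4$, we find sixteen series. In the list below, different letters on the same side of the semicolon stand for different numbers.
\begin{itemize}
\item $(x,2;y,1^b)$, with $y\ne1,2$.
\item $(x,y,2;1^b)$, $(x^2,3;1^b)$, $(x^2,4;1^b)$, $(x^2,2,1;1^b)$, with non-integral $x$.
\item With integral entries: $(x,z;3,1^b)$ for $x,z\ge2$, and $(z^2;4,1^b)$, $(z^2;5,1^b)$, $(w,x,z;3,1^b)$, $(z^2,1;4,1^b)$, $(z^3;5,1^b)$, $(x^2,z^2;4,1^b)$, $(x^2,z^3;5,1^b)$.
\item Of type III: $(3^p;u,v,1^b)$, $(4^p;u^2,1^b)$, $(5^p;u^2,1^b)$.
\end{itemize}
\end{example}

We need two consequences of the classification of unitrees.

\begin{proposition}[Pakovich and Zvonkin]\label{prop:PZ}\hfill
\begin{itemize}
\item[\rm(a)] The passport of a unitree with more than $14$ edges is special or similar to $\Theta_4$.
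\item[\rm(b)] A heavy passport of a unitree with a nontrivial automorphism is similar to $\Theta_2$, to $\Theta_3$, or to a brush $(x^2,2^e;2^{x+e})$ with odd $x\ge3$ and $e\ge0$.
\end{itemize}
\end{proposition}

Both are read off from the list in \cite[Theorem~5.4]{PZ}. In the notation used there, the series $A,B,C,E$ are brushes, $F$ and $G$ are of type I, $J$ is of type II, and $H$ and $I$ are of type III. The series $D$ has five edges, and the sporadic trees other than $T$ have at most~14. The symmetric trees with unequal weights are $N$, $R$ and the symmetric members of the series $E$.

The proof of Theorem~\ref{th:main} consists in showing that
\begin{equation}\label{eq:goal}
M(\Pi)\ge\frac{V-3}{12}
\end{equation}
for every non-special passport with $V\ge28$ which is realized by a tree. We first treat ordinary passports and passports with two inseparable entries, using exact formulas. If $\Pi$ has two disjoint heavy subpassports, we stitch trees together and bound the number of times a tree can be obtained. In the remaining case we remove a suitable star and use induction.

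\subsection{Ordinary passports}

This case is Adrianov's \cite{A}. We include the short argument in order to match the definitions.

\begin{proposition}[Ordinary trees]\label{prop:ordinary}
Inequality \eqref{eq:goal} holds if $\Pi$ is ordinary and not special, and $V\ge28$.
\end{proposition}

\begin{proof}
Let $\gcd\Pi=1$, so that $n=p+q-1$. Write $\varepsilon(\lambda)$ for the number of terms of $\lambda$ minus the largest multiplicity of a term. We may assume that $q\ge p$, and that $\varepsilon(\be)\ge\varepsilon(\al)$ if $q=p$.

Suppose that $\be=(y,d^{q-1})$. If $d=1$, we have type I. Otherwise $n\ge2q-1$ forces $p=q$ and $\be=(1,2^{q-1})$. The same argument then applies to $\al$, so $\Pi$ is of type I or a brush. Therefore $\varepsilon(\be)\ge2$.

If $\al$ is not constant, \eqref{eq:mu} and \eqref{eq:GJ} give $M\ge(q-1)/2$, which suffices. Let $\al=(z^p)$. Then $z\ge2$ and $q=(z-1)p+1\ge p+1$. If $\varepsilon(\be)\ge3$, then
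\[
M\ge\frac{(q-1)(q-2)}{6p}\ge\frac{q-2}6\ge\frac{V-3}{12}.
\]
There remains $\be=(u,v,d^{q-2})$ with $u,v\ne d$. For $d=1$ this is type III. For $d\ge2$ the inequality $n\ge2q-2$ forces $d=z=2$, and $\Pi$ is a brush.
\end{proof}

\subsection{Passports with two inseparable entries}

\begin{proposition}[Inseparable entries]\label{prop:insep}
Let $\Pi$ be a non-special passport with two inseparable entries and $V\ge7$. Then $M(\Pi)\ge(V-2)/8$.
\end{proposition}

\begin{proof}
Inseparability is an equivalence relation. Let $K$ be a class with $t\ge2$ elements, and let $x,y$ be two of them. Transposing an entry of $K$ with an equal entry preserves the relation, so $K$ contains all the copies of each of its values.

Suppose that $t\ge3$, and let $t_1,\dots,t_r$ be the multiplicities of these values. Write $\Pi\setminus K$ as a word with all the white entries first, and insert the entries of $K\setminus\{x,y\}$ anywhere. A factor with sum zero cannot contain an inserted entry, because it does not contain $x$. Hence all these words are free. Dividing their number by the number of ways to mark two vertices with the values $x,y$, we obtain from Proposition~\ref{prop:words}
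\[
M\ge\frac{(V-2)!}{(V-t)!\,t_1!\cdots t_r!}\ge\frac1{V(V-1)}\binom V3=\frac{V-2}6.
\]
Here \eqref{eq:mu} applies because $\Pi$ is not special, so that all $t_i\le V-3$.

Now let $t=2$. Then $M\ge G(X)/2$, where $X=\Pi\setminus\{x,y\}$. Let $X$ have $k$ black and $b$ white entries. We may assume that $b\ge k$, and it is enough to prove that $G(X)\ge b/2$. If the white entries are not all equal, they can be ordered in at least $b$ ways and followed by the black ones. So let them all have degree~1. If some black entry is not an integer, it can be inserted among the white ones in $b+1$ ways, with the other black entries at the end, and all these words are free.

There remains $X=(z_1,\dots,z_k;1^b)$ with integral $z_j$. As $\Pi$ is not special, both $x$ and $y$ are white, and hence $\sum z_j>b\ge k$. Put $s=\sum(z_j-1)\ge b+1-k$. By \eqref{eq:G},
\[
G(X)\ge\mu(z_1,\dots,z_k)\,(\min(b,s)+1).
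\]
If the $z_j$ are not all equal, this is at least $k(b+2-k)\ge b+1$. If they are equal, they are at least~2, so $s\ge\frac12\sum z_j>b/2$ and $G(X)>b/2$.
\end{proof}

\subsection{Symmetric trees}

\begin{lemma}[A tree with few symmetries]\label{lem:sym}
A heavy passport which is not similar to $\Theta_2$ has a tree with at most two automorphisms. In particular, $M\ge1/2$ and $\rho\ge E/2$.
\end{lemma}

\begin{proof}
Suppose that every tree with the heavy passport $\Pi$ has at least three automorphisms. We first exchange branches, as in \cite[Section~5]{PZ}; this does not move the center $c$ of a tree. All the branches at $c$ are isomorphic, since otherwise we could destroy the symmetry by placing one isomorphism class consecutively. At any other vertex, all the branches pointing away from $c$ are isomorphic, since otherwise we could alter just one branch at $c$. Consequently, in every tree with the passport~$\Pi$:
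\begin{itemize}
\item[(i)] each branch at the center has fewer than $V/3$ vertices;
\item[(ii)] no vertex is adjacent both to a leaf and to two vertices which are not leaves.
\end{itemize}

Take such a tree, with $k\ge3$ copies of a branch $Z$ at $c$, so that $V=1+k|Z|$. Let $T_0$ consist of $c$ and two of the copies. It has edges of different weights, so its passport is heavy. Let $T_0'$ be any tree with this passport, and $c'$ any of its vertices with the same value as $c$ has in $T_0$. Attaching $k-2$ copies of $Z$ at $c'$ gives a tree with the passport $\Pi$. By (i), its center is not in one of these copies. Nor is it a vertex of $T_0'$ other than $c'$, since $1+(k-2)|Z|>V/3$. Thus the center is $c'$, and all the branches at $c'$ are copies of $Z$.

It follows that $T_0$ is a symmetric unitree in which no other vertex has the value of $c$. By Proposition~\ref{prop:PZ}(b), its passport is similar to $(x^2,2;2^{x+1})$. So we may assume that $Z$ consists of a white vertex of degree~2 followed by a black vertex of degree $x$ with $(x-1)/2$ leaves of weight~2. Move two copies of $Z$ from $c$ to the black vertex of a third copy, and move one leaf of that vertex to $c$. This preserves the passport. Applying (ii) to these two vertices gives $x=3$ and $k=3$, that is, $\Pi=\Theta_2$.
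\end{proof}

\subsection{Passports with two disjoint heavy subpassports}

The operations of stitching and ripping come from \cite{PZ}. The additional point we need is that a tree can be ripped in only a few ways.

\begin{lemma}[Stitching inequality]\label{lem:stitch}
Let $\Pi=\Pi_1\sqcup\Pi_2$ be a partition into subpassports with $|\Pi_2|\le|\Pi_1|$, and let $j$ be the largest number of disjoint copies of $\Pi_2$ in $\Pi$. Let $S$ be the number of pairs of rooted trees with the passports $\Pi_1$ and $\Pi_2$ whose roots have different weights. Then
\[
M(\Pi)\ge\frac S{3j}.
\]
\end{lemma}

\begin{proof}
For an edge $f$ neither of whose ends is a leaf, let $f^\bullet$ and $f^\circ$ be its counterclockwise \emph{successors} at its black and white ends. Call $f$ a \emph{seam} if these two edges have the same weight~$s$. Deleting them leaves an inner component, which contains $f$, and two outer ones. The two \emph{sides} of $f$ are the vertex set of the inner component and its complement.

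Join the outer components by an edge of weight $s$, and add $s$ to the weight of $f$. This gives two trees with the same vertex degrees, rooted at edges of different weights. Conversely, given two such rooted trees, we cut the lighter root in the middle, attach its halves immediately after the heavier root at its two ends, and decrease the weight of that root. These operations are mutually inverse. Therefore
\[
S=\sum_T\frac{w(T)}{|\Aut T|},
\]
where $w(T)$ counts the pairs $(f,W)$ consisting of a seam of $T$ and a side of it with the entries $\Pi_2$. We must show that $w(T)\le3j$.

Give each edge one of three labels, so that two different edges which are consecutive around a vertex have different labels. This can be done by moving outwards from any vertex, since a cycle is 3-colorable. It suffices to show that if $(f,W)\ne(g,W')$, and $f,g$ have the same label, then $W\cap W'=\varnothing$. This is clear for $f=g$, so let $f\ne g$.

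The edge $g$ is not a successor of $f$, so it lies in one of the three components defined by $f$, say~$C$. The other two contain no end of $g$, and so each of them lies in one side of $g$. If $C$ is outer, the inner side of $f$ thus lies in a side of $g$. If $C$ is inner, the two outer components are joined by the path $f^\bullet,f,f^\circ$, and no edge of this path is a successor of $g$. For $f$ this follows from the labeling. Each of $f^\bullet,f^\circ$ has only one end in $C$, and there it is the successor of $f$. So in this case the outer side of $f$ lies in a side of $g$.

In both cases some side of $f$ is disjoint from some side of $g$. Since $|W|=|W'|\le V/2$, the sets $W,W'$ are disjoint or equal. They are not equal, because a side determines the two edges leaving it, and these determine the seam.
\end{proof}

\begin{proposition}[Two heavy subpassports]\label{prop:two}
Inequality \eqref{eq:goal} holds if $\Pi$ is heavy, contains two disjoint heavy subpassports, and $V\ge28$.
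\end{proposition}

\begin{proof}
The unitree $\Theta_3$ has five orbits of edges of weight~1 and two of weight~2. For $\Theta_6=\Theta_3\sqcup\Theta_3$ this gives $S=20$ and $M\ge10/3$, which suffices. So assume that $\Pi$ is not similar to $\Theta_6$.

By Lemma~\ref{lem:extend} there is a partition $\Pi=\Pi_1\sqcup\Pi_2$ into heavy subpassports. Choose it so that the smaller part $\Pi_2$ is as large as possible, and use the subscripts $1,2$ for the quantities attached to the parts.

Suppose that $j\ge3$, and extend three copies of $\Pi_2$ to a partition into heavy parts of sizes $V_2\le v_1\le v_2\le v_3$. Uniting the first two parts, we get $\min(v_1+v_2,v_3)\le V_2$ by the choice of $\Pi_2$, whence $v_3=V_2$. So either $j\le2$, or $\Pi$ consists of exactly three copies of $\Pi_2$.

Every tree with a heavy passport has two rootings of different weights. Two such rootings for $\Pi_2$ together contribute at least $\rho_1$ to $S$, and every other rooted tree of $\Pi_2$ contributes at least $m_1$. Thus
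\begin{equation}\label{eq:S}
S\ge\rho_1+m_1(\rho_2-2).
\end{equation}
Note that $V_1\ge14$, so Lemma~\ref{lem:sym} applies to $\Pi_1$.

\smallskip
\emph{The case $j=1$.} Here $S\ge E_1/2\ge(V-2)/4$, and $M\ge(V-2)/12$.

\smallskip
\emph{The case $j=3$.} Here $E_2\ge9$ and $\Pi_2$ is not similar to $\Theta_2$, so $\rho_2\ge9/2$. Lemma~\ref{lem:stitch} and \eqref{eq:S}, applied to $\Pi_1=\Pi_2\sqcup\Pi_2$, give $M_1\ge(2\rho_2-2)/6\ge7/6$. Hence
\[
M\ge\frac{\rho_1}9\ge\frac{7(2E_2+1)}{54}>\frac{E_2}4=\frac{V-3}{12}.
\]

\emph{The case $j=2$.} It is enough to have $S\ge(V-3)/2=(E_1+E_2-1)/2$. We have $2\rho_2-2\ge(E_2-1)/2$. Indeed, for $\Theta_2$ both sides equal~4, and otherwise $2\rho_2-2\ge\rho_2\ge E_2/2$. So \eqref{eq:S} gives the required bound if $m_1\ge2$. If $\Pi_1$ has an asymmetric tree, then $S\ge E_1$ is also enough.

There remains the case of a symmetric unitree $\Pi_1$, which contains a copy of $\Pi_2$ because $j=2$. We apply Proposition~\ref{prop:PZ}(b). If $\Pi_1=\Theta_3$, then $V\ge28$ forces $\Pi=\Theta_6$. If $\Pi_1$ is a brush, each of its heavy subpassports contains both odd entries. Therefore
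\[
\Pi=(x^4,2^e;2^{2x+e}),\qquad x=2i+3,\qquad V=4i+2e+10
\]
for some $i,e\ge0$. Join one vertex of degree $x$ to the other three by chains of edges of weight~1, and complete their degrees by leaves of weight~2. The $e$ black vertices of degree~2 can be distributed among the three chains, and the $i$ leaves of the middle vertex among the three angles. Hence $M\ge\frac13\binom{i+2}2\binom{e+2}2$, and $12M\ge6i+6e+4\ge V-3$ since $V\ge28$.
\end{proof}

\subsection{The remaining heavy passports}

\begin{proposition}[No two disjoint heavy subpassports]\label{prop:one}
Inequality \eqref{eq:goal} holds for every heavy non-special passport $\Pi$ which does not contain two disjoint heavy subpassports.
\end{proposition}

\begin{proof}
We use induction on $V$. As $\Theta_2=\Theta_1\sqcup\Theta_1$, Lemma~\ref{lem:sym} applies to all heavy subpassports of $\Pi$, including $\Pi$ itself. This settles $V\le9$. By Proposition~\ref{prop:insep} we may assume that no two entries are inseparable.

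If $\Pi$ is similar to a passport $(\al_1,\dots,\al_p;y,1^b)$ with integral entries, then $b<p-1$ because $\Pi$ is not special. Lemma~\ref{lem:diam4}(a) then gives $M\ge(p-1)/2\ge(V-1)/4$. We exclude this case too.

Call a subpassport \emph{bare} if it contains no heavy subpassport. A bare subpassport is a union of stars, and of two complementary subpassports at least one is bare. Therefore:
\begin{itemize}
\item[(A)] Of any two entries, one lies in a star which does not contain the other.
\end{itemize}
Rescale $\Pi$ so that the least weight of a star in it is~1. The case just excluded gives:
\begin{itemize}
\item[(B)] If all the entries are integers, each color has at least two entries of degree greater than~1.
\end{itemize}
We shall also use the following.
\begin{itemize}
\item[(C)] Suppose that $\Pi$ does not contain $(2;2)$. If a bare subpassport contains a 1-star, then all its entries of one of the two colors have degree~1.
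\end{itemize}
Indeed, by Lemma~\ref{lem:union}(c) such a subpassport is a union of 1-stars. Suppose it has a black entry $u\ge2$ and a white entry $v\ge2$, say with $u\ge v$. Then it contains $(u;v,1^{u-v})$ if $u>v$, and $(u,1;u,1)$ if $u=v\ge3$. Both are heavy, which proves (C).

\medskip
\emph{Step 1: there is a star of weight greater than $1$.} Suppose not. By (A), all the entries but at most one lie in 1-stars, so all the entries are integers. By (B) there are a black entry $u\ge2$ and a white entry $v\ge2$ which are centers of 1-stars. We have $u\ne v$, since $(u;u)$ is a star; say $u>v$. The complement of the heavy subpassport $(u;v,1^{u-v})$ is bare. By (B) it has entries of degree greater than~1 of both colors, contrary to (C).

\medskip
Let $d$ be the least weight greater than~1 of a star in $\Pi$, and let $A$ be a $d$-star with the fewest entries. Exchanging colors if necessary, write
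\[
A=(zd;d^z),\qquad \Pi_1=\Pi\setminus A.
\]
A 1-star has at least two entries of degree~1. By (A), one of these two lies in a star avoiding the other, and that star must again have weight~1. Hence \emph{$\Pi_1$ has at least three entries of degree $1$}.

\medskip
\emph{Step 2: $\Pi_1$ is heavy.} Suppose that $\sigma(\Pi_1)<0$. Then $\Pi_1$ contains a star of weight $\gcd\Pi_1\le1$, so $\gcd\Pi_1=1$. We have $A\ne(2;2)$, since otherwise $\sigma(\Pi)=\sigma(\Pi_1)<0$. Hence the union of $A$ with any 1-star of $\Pi_1$ is heavy. If $\Pi_1$ had a heavy subpassport $W$, then $\sigma_1(\Pi_1\setminus W)<0$ would give a 1-star outside $W$, and so two disjoint heavy subpassports. Thus $\Pi_1$ is bare.

Next, $d$ is an integer. For $z=1$, the two entries of $A$ would otherwise be inseparable. For $z\ge2$, apply (A) to two white entries of $A$: one of them lies in a star $A'$ avoiding the other. Either $A'=(1^d;d)$, or $A'$ has weight $d$. In the second case $A'$ has at least $z$ white entries of degree $d$, by the choice of $A$, so one of them belongs to $\Pi_1$. In both cases $d$ is an integer.

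Therefore $d\ge2$, and $\Pi$ does not contain $(2;2)$, for otherwise this star would be $A$. By (C), all the entries of $\Pi_1$ of one color have degree~1. By (B), this color is white and $z\ge2$. Hence $A'=(1^d;d)$. So $\Pi_1$ has at least $d$ black entries of degree~1, and consequently at least $d$ white ones. The subpassport $(zd;d^{z-1},1^d)$ is heavy. Its complement is bare and contains a copy of $A'$, so by (C) all the black entries of the complement have degree~1. This contradicts (B).

\medskip
\emph{Step 3: inserting the star.} Call an edge \emph{thin} if its weight is less than $d$, and a vertex \emph{small} if its degree is less than $d$. Let $T_1$ be a tree with the passport $\Pi_1$, and let $\ell=\ell(T_1)$ be the number of its thin edges. Replace a thin edge of weight $s$ by a path with the weights $s,d-s,s$, and attach $z-1$ leaves of weight $d$ to the new black vertex. There are $z$ ways to distribute these leaves between the two sides, so there are $z\ell$ such \emph{insertions}. Each gives a tree $T$ with the passport $\Pi$ and with $\ell+2$ thin edges.

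Call an edge of $T$ a \emph{joint} if it is the middle edge of some insertion producing $T$, and let $J(T)$ be the number of joints. A joint is thin, its ends are neither small nor leaves, and each of its ends has exactly two thin edges. An insertion is determined by the tree $T$ rooted at the joint. Counting these rooted trees with the weights $1/J(T)$, we obtain
\begin{equation}\label{eq:insert}
M(\Pi)\ge\sum_{T_1}\frac1{|\Aut T_1|}\sum_{\text{insertions }T_1\to T}\frac1{J(T)}.
\end{equation}

\emph{Step 4: $\Pi_1$ is not special.} By induction and Lemma~\ref{lem:sym}, $M(\Pi_1)$ is at least $(V_1-3)/12$ and at least $1/2$, where $V_1=V-z-1$. The tree $T$ has at least three small vertices, and not all its vertices are small. So at least three edges are incident to small vertices; these are thin and are not joints. Hence $J(T)<\ell$, and for $z\ge2$ we get
\[
M(\Pi)\ge zM(\Pi_1)\ge\frac{V_1-3}{12}+\frac{z-1}2\ge\frac{V-3}{12}.
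\]

Let $z=1$. We claim that at least four thin edges of $T$ are not joints. Take a maximal path of joints. Its vertices have degree $d$ and two edges each, and the two edges leaving it are thin and are not joints. Orient all the edges outside the path towards it. If only three thin edges are not joints, there are exactly three small vertices, and these three edges are the ones issuing from them. Then the two edges entering the path issue from small vertices, and so does every edge entering a small vertex. So all the vertices outside the path are small, and $\Pi$ has exactly three entries not divisible by $d$. A subpassport contains all three or none, so they are inseparable. This contradiction proves the claim. Now $J(T)\le\ell-2$ and $\ell\le V_1-1$, whence
\[
M(\Pi)\ge\frac{V_1-1}{V_1-3}\,M(\Pi_1)\ge\frac{V_1-1}{12}=\frac{V-3}{12}.
\]

\emph{Step 5: $\Pi_1$ is special.} Being heavy, $\Pi_1$ is of type I or II, with all the degrees multiplied by some $\delta$ and possibly with the colors exchanged. One of its three small entries is different from $x$ and $y$, so $\delta<d$. Consider the color of the $b$ entries of degree $\delta$. In $T$, at most two vertices of this color are neither small nor leaves: the vertex $y$ and one new vertex. Every joint has an end among them, so $J(T)\le4$.

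Put $E_1=V_1-1$. In type II all the edges of $T_1$ are thin, and $\sum\ell(T_1)/|\Aut T_1|\ge E_1/2$ by Lemma~\ref{lem:sym}. In type I we have $M(\Pi_1)\ge1$, by Proposition~\ref{prop:count}(a) or Lemma~\ref{lem:diam4}(b). Moreover $\ell\ge\max(b,1)\ge E_1/3$, because $E_1=k+b+1\le2b+1$. In both cases \eqref{eq:insert} gives
\[
M(\Pi)\ge\frac z4\cdot\frac{E_1}3\ge\frac{E_1+z-1}{12}=\frac{V-3}{12}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

For $m=1$ the first assertion is Proposition~\ref{prop:PZ}(a). Let $m\ge2$, and let $\Pi$ be non-special. If $E\le26$, there is nothing to prove. Otherwise $V\ge28$, and one of Propositions \ref{prop:ordinary}, \ref{prop:two} and \ref{prop:one} applies. Hence $m\ge M(\Pi)\ge(E-2)/12$.

To see that the bound is attained, put $a=2m+1$ and consider the ordinary passport
\[
(a^3,1^{3a-4};\ 2^{3a-2}).
\]
It has $6a-4=12m+2$ edges. It is not special, since all its black degrees are odd and each of their two values occurs at least three times. In each of its trees the three vertices of degree $a$ lie on a path of length~4, and the middle one carries $2m-1$ further branches, all isomorphic. These can be distributed between the two sides in $2m$ ways, which the half-turn identifies in pairs. So there are exactly $m$ trees. \qed

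\section{Further questions}\label{sec:further}

\paragraph{Heavy passports.} The extremal passports above are ordinary. The heavy non-special passport $(a^3;3^a)$ with $a=6m-1$ has $m$ trees and $6m+1$ edges. Is $E\le6m+O(1)$ for all heavy non-special passports?

\paragraph{Tables.} Corollary~\ref{cor:finite} reduces the inverse enumeration problem for each $m$ to a finite computation. We have not tabulated the passports with at most $12m+2$ edges. For $m=2$ such a table would complete the list of sixteen series given above, and one could then ask which of these orbits split over $\mathbb Q$.

\end{document}
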